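\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,width=15cm,left=3cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SF}{{\mathbb S}^{N}_+}
\newcommand{\Ds}{\mathcal D^{s,2}(\R^N)}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[A short proof of unique continuation]{A short proof of unique continuation for higher order fractional Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the strong unique continuation theorem of Felli and Ferrero for $(-\Delta)^su=0$. After an inversion, the equation says that $|\xi|^{2s}\widehat w$ is entire, and vanishing of infinite order says that $\widehat w$ is smooth. For noninteger $s$ this forces $w=0$. No extension problem, regularity theory or moment problem is involved. We also recover unique continuation from sets of positive measure and, by a series expansion, the local asymptotics for the extended system.
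\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

This note concerns the zeros of solutions to
\begin{equation}\label{eq:problem}
(-\Delta)^s u=0\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is open, $0<s<N/2$, and $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$.

For $0<s<1$, strong unique continuation was proved by Fall and Felli \cite{FaFe} and by R\"uland \cite{Ru}, also in the presence of potentials, through the Caffarelli--Silvestre extension \cite{CS}. Higher orders were first considered by Yang \cite{Y}. Felli and Ferrero \cite{FF} gave a complete proof for \eqref{eq:problem} with $1<s<2$, using a fourth order extension, a monotonicity formula and a blow-up analysis. Garc\'ia-Ferrero and R\"uland \cite{GR} then treated all noninteger orders, with potentials, by Carleman estimates.

Shorter routes, which avoid the extension, are also known. One can prove that solutions are real analytic in $\Omega$ (see \cite{CCLP} for $0<s<1$). This gives vanishing in the component of $\Omega$ under consideration, and vanishing in $\R^N$ then follows from a second theorem, the antilocality of $(-\Delta)^s$. Antilocality goes back to M.~Riesz \cite{Ri}, who performed an inversion and then differentiated the kernel repeatedly to show that all the moments of a certain function vanish; see the account in \cite[Section~4]{GSU}.

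The result closest to ours is due to Ilmavirta and M\"onkk\"onen \cite[Theorem~1.1]{IM}. They treat Riesz potentials of compactly supported distributions which vanish of infinite order at a point outside the support. Their proof generates all inverted polynomials from derivatives of the kernel and then uses polynomial approximation. Related arguments are in \cite{BS,Gr}, and a moment argument based on the heat semigroup is in \cite{FGKU}. For $0<s<1$, Prasad \cite{Pr} has recently reached potentials in $L^{N/2s}_{\rm loc}$, using both analyticity and antilocality as inputs.

Our proof keeps the inversion of Riesz and replaces everything else by one observation: \emph{if $s$ is not an integer, a nonzero entire function cannot be $|\xi|^{2s}$ times a smooth function}. With ``entire'' in place of ``smooth'', this is the familiar reason why a nonzero function and its fractional Laplacian cannot both have compact support; for that step of Riesz's argument see also \cite[Lemma~3.5.4]{Is}. The point here is that smoothness is enough, and that vanishing of infinite order becomes exactly this smoothness. Thus we never differentiate the solution or the kernel, and we need neither analyticity of the solution nor antilocality. The ingredients are classical, but we do not know of an earlier proof of the strong property along these lines.

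As in \cite{FF}, let $\Ds$ be the completion of the real space $C^\infty_c(\R^N)$ for the scalar product
\[
(u,v)_s:=\int_{\R^N}|\xi|^{2s}\,\widehat u(\xi)\,\overline{\widehat v(\xi)}\,d\xi .
\]
A solution of \eqref{eq:problem} is a function $u\in\Ds$ such that $(u,\varphi)_s=0$ for all $\varphi\in C^\infty_c(\Omega)$.

\begin{Theorem}\label{t:strong}
Let $s\in(0,N/2)$ be noninteger and let $u\in\Ds$ solve \eqref{eq:problem}. Suppose that, for some $x_0\in\Omega$ and every $k\in\N$, $u(x)=O(|x-x_0|^k)$ as $x\to x_0$. Then $u\equiv0$ in $\R^N$.
\end{Theorem}

\begin{Theorem}\label{t:measure}
Let $s\in(0,N/2)$ be noninteger and let $u\in\Ds$ solve \eqref{eq:problem}. If $u$ vanishes on a subset of $\Omega$ of positive measure, then $u\equiv0$ in $\R^N$.
\end{Theorem}

These statements contain \cite[Theorems 1.1 and 1.2]{FF}. There one has $1<s<2$ and the additional hypothesis $(-\Delta)^su\in(\mathcal D^{s-1,2}(\R^N))^\star$, and the conclusion is stated in $\Omega$. We do not treat equations with potentials.

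The remaining theorem of \cite{FF} describes the local behavior of solutions to the extended system. We do not need it for Theorems \ref{t:strong}--\ref{t:measure}, but it too has a direct proof. Let $b\in(-1,1)$ (in \cite{FF}, $b=3-2s$), write $z=(x,t)\in\R^N\times\R$, and set $\Delta_b=\Delta+\frac bt\partial_t$. After a translation in $x$, and with the notation of Section~\ref{s:prelim}, the system is
\begin{equation}\label{eq:system}
\begin{cases}
\Delta_bU=V,\quad \Delta_bV=0&\text{in }B_R^+,\\
\lim_{t\to0^+}t^bU_t=\lim_{t\to0^+}t^bV_t=0&\text{on }B_R'.
\end{cases}
\end{equation}
A pair $U,V\in H^1(B_R^+;t^b)$ is a weak solution if
\begin{equation}\label{eq:weak}
\int_{B_R^+}t^b\nabla U\cdot\nabla\varphi\,dz=-\int_{B_R^+}t^bV\varphi\,dz,\qquad
\int_{B_R^+}t^b\nabla V\cdot\nabla\varphi\,dz=0
\end{equation}
for all $\varphi\in C^\infty_c(B_R^+\cup(B_R'\times\{0\}))$. The associated eigenvalue problem on the half sphere is
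\begin{equation}\label{eq:eigen}
\begin{cases}
-\dive_{\SF}(\theta_{N+1}^b\nabla_{\SF}\Psi)=\mu\,\theta_{N+1}^b\Psi&\text{in }\SF,\\
\lim_{\theta_{N+1}\to0^+}\theta_{N+1}^b\nabla_{\SF}\Psi\cdot{\bf e}_{N+1}=0&\text{on }\partial\SF.
\end{cases}
\end{equation}

\begin{Theorem}\label{t:asym}
Let $(U,V)\not\equiv(0,0)$ be a weak solution of \eqref{eq:system}. There exist an integer $\delta_1\ge0$ and a sum $\Psi_1\not\equiv0$ of at most two eigenfunctions of \eqref{eq:eigen} such that
\[
\lambda^{-\delta_1}U(\lambda z)\to|z|^{\delta_1}\Psi_1\big(\tfrac z{|z|}\big)\qquad\text{as }\lambda\to0^+.
\]
If $V\not\equiv0$, there exist an integer $\delta_2\ge0$ and an eigenfunction $\Psi_2$ of \eqref{eq:eigen} such that
\[
\lambda^{-\delta_2}V(\lambda z)\to|z|^{\delta_2}\Psi_2\big(\tfrac z{|z|}\big)\qquad\text{as }\lambda\to0^+.
\]
Both limits hold in $C^k(\overline{B_1^+})$ for every $k$, hence in $H^1(B_1^+;t^b)$ and in $C^{1,\alpha}_{\rm loc}(B_1^+)$.
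\end{Theorem}

\begin{remark}
The statement of \cite[Theorem 1.5]{FF} has $\delta_1,\delta_2>0$. The value $0$ must be allowed, as shown by the solutions $(1,0)$ and $\big(\frac{|z|^2}{2(N+1+b)},1\big)$. Theorem \ref{t:asym} shows that $\delta_1>0$ exactly when $U(0)=0$, and that $\delta_2>0$ exactly when $V(0)=0$.
\end{remark}

Section \ref{s:prelim} fixes the notation and lists the textbook facts on which we rely. Section \ref{s:kelvin} rewrites \eqref{eq:problem} by means of an inversion, and Section \ref{s:series} expands the solutions of \eqref{eq:system} in series. The theorems are proved in Section \ref{s:proofs}, and two lemmas on polynomials are placed in the appendix. \emph{The whole proof of Theorem \ref{t:strong} consists of Section \ref{s:kelvin} and Subsection \ref{ss:strong}.} Section \ref{s:series} and the appendix serve only for Theorem \ref{t:asym}.

\section{Preliminaries and notations}\label{s:prelim}

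\noindent{\bf Notations.}
\begin{itemize}
\item $\widehat u(\xi)=(2\pi)^{-N/2}\int_{\R^N}e^{-ix\cdot\xi}u(x)\,dx$, and $\|u\|_s^2=(u,u)_s$.
\item $B_r'=\{x\in\R^N:|x|<r\}$ and $B_r^+=\{z=(x,t):|z|<r,\ t>0\}$.
\item $\SF=\{\theta\in\R^{N+1}:|\theta|=1,\ \theta_{N+1}>0\}$. The scalar product and the norm of $L^2(\SF;\theta_{N+1}^b)$ are $(\cdot,\cdot)_{\mathbb S}$ and $\|\cdot\|_{\mathbb S}$.
\item $H^1(B_r^+;t^b)$ is the space of functions $W$ with $\int_{B_r^+}t^b(W^2+|\nabla W|^2)\,dz<\infty$.
\item $d=N+1+b$, so that $t^b\,dz=r^{d-1}\theta_{N+1}^b\,dr\,dS$ for $z=r\theta$.
\end{itemize}

\medskip
We use three standard facts, valid for $0<s<N/2$.

\begin{itemize}
\item[(F1)] $\Ds$ is the space of real tempered distributions $u$ with $\widehat u\in L^1_{\rm loc}$ and $\|u\|_s<\infty$. It embeds continuously in $L^p(\R^N)$, where $p=\frac{2N}{N-2s}$. See \cite[Section 1.3]{BCD}.
\item[(F2)] For a suitable $c>0$, the kernel $K(x)=c|x|^{2s-N}$ satisfies $(2\pi)^{N/2}\widehat K=|\xi|^{-2s}$. See \cite[Chapter V, \S1]{St}.
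\item[(F3)] If $g$ is a compactly supported distribution, then $\widehat g$ extends to an entire function, and $\widehat{T*g}=(2\pi)^{N/2}\,\widehat T\,\widehat g$ for every tempered distribution $T$. See \cite[Section 7.1]{Ho}.
\end{itemize}
In particular, for real $\phi\in C^\infty_c(\R^N)$ we have $\widehat{K*\phi}=|\xi|^{-2s}\widehat\phi$. Since $2s<N$, it follows that $K*\phi\in\Ds$ and
\begin{equation}\label{eq:dual}
(u,K*\phi)_s=\int_{\R^N}u\phi\,dx\qquad\text{for all }u\in\Ds.
\end{equation}

\section{An inverted formulation of problem \eqref{eq:problem}}\label{s:kelvin}

For $x\ne0$ let $x^*=x/|x|^2$. This involution has Jacobian $|x|^{-2N}$ in absolute value, and it satisfies $|x^*-y^*|=|x-y|/(|x||y|)$. The Kelvin transform of a function $u$ is
\[
u^*(x):=|x|^{2s-N}u(x^*).
\]
Clearly $u^{**}=u$ and $\|u^*\|_{L^p}=\|u\|_{L^p}$, with $p$ as in (F1). The next lemma is the classical conformal invariance of the energy (see \cite{Ri,Li}). We include its proof.

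\begin{Lemma}\label{l:kelvin}
If $u,v\in\Ds$, then $u^*,v^*\in\Ds$ and $(u^*,v^*)_s=(u,v)_s$.
\end{Lemma}

\begin{proof}
For $\phi\in C^\infty_c(\R^N\setminus\{0\})$ put $\phi^\sharp(y)=|y|^{-N-2s}\phi(y^*)$. The substitution $y\mapsto y^*$ gives
\[
(K*\phi)^*(x)=c\int_{\R^N}|x|^{2s-N}|x^*-y^*|^{2s-N}\phi(y^*)\,|y|^{-2N}dy=(K*\phi^\sharp)(x).
\]
By \eqref{eq:dual} and the same substitution,
\[
\|(K*\phi)^*\|_s^2=\int_{\R^N}(K*\phi)^*\,\phi^\sharp\,dx=\int_{\R^N}(K*\phi)\,\phi\,dx=\|K*\phi\|_s^2 .
\]
The functions $K*\phi$ form a dense subspace of $\Ds$, since by \eqref{eq:dual} only $0$ is orthogonal to all of them. If $K*\phi_n\to u$ in $\Ds$, then $(K*\phi_n)^*$ is a Cauchy sequence in $\Ds$, and it converges to $u^*$ in $L^p$ by (F1). Hence $u^*\in\Ds$ and $\|u^*\|_s=\|u\|_s$. Polarization completes the proof.
\end{proof}

\begin{Proposition}\label{p:inverted}
Let $u\in\Ds$ solve \eqref{eq:problem}, let $B_r'\subset\Omega$, and put $w=u^*$. Then
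\begin{equation}\label{eq:key}
|\xi|^{2s}\,\widehat w(\xi)=\widehat g(\xi)\qquad\text{for a.e. }\xi\in\R^N,
\end{equation}
where $g$ is a distribution supported in $\overline{B'_{1/r}}$.
\end{Proposition}

\begin{proof}
Since $w\in\Ds$, formula \eqref{eq:key} defines a tempered distribution $g$. If $\varphi\in C^\infty_c(\{|x|>1/r\})$, then $\varphi^*\in C^\infty_c(B_r')$. Lemma \ref{l:kelvin} therefore gives $\langle g,\varphi\rangle=(w,\varphi)_s=(u,\varphi^*)_s=0$.
\end{proof}

\section{A series expansion for the extended system}\label{s:series}

Let $\mathcal P_m$ be the space of real homogeneous polynomials of degree $m$ in $z=(x,t)$ which are even in $t$, with $\mathcal P_m=\{0\}$ for $m<0$. Let $\mathcal H_m=\{P\in\mathcal P_m:\Delta_bP=0\}$. We identify homogeneous polynomials with their restrictions to $\SF$. By Lemma \ref{l:basis}, $L^2(\SF;\theta_{N+1}^b)$ is the orthogonal sum of the spaces $\mathcal H_m$. We denote the corresponding projections by $\pi_m$.

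The radial equations below also appear in \cite[Lemma 5.3]{FF}, where they are used after the monotonicity formula and the blow-up analysis. Here they replace both. The result is a weighted form of the classical Almansi expansion \cite{ACL}.

\begin{Lemma}\label{l:radial}
Let $(U,V)$ be a weak solution of \eqref{eq:system}. For each $m\ge0$ there exist $H_m,Q_m\in\mathcal H_m$ such that, with $\widetilde Q_m=Q_m/(2d+4m)$,
\[
\pi_m V(r\,\cdot)=r^mQ_m,\qquad \pi_mU(r\,\cdot)=r^mH_m+r^{m+2}\widetilde Q_m\qquad\text{for a.e. }r\in(0,R).
\]
\end{Lemma}

\begin{proof}
Fix $P\in\mathcal H_m$ and put $n=d+2m$. For $W\in\{U,V\}$ let $p_W(r)=r^{-m}(W(r\,\cdot),P)_{\mathbb S}$. Given $\psi\in C^\infty_c(0,R)$, define
\[
\eta(r)=-\int_r^R\tau^{1-n}\psi(\tau)\,d\tau,\qquad\varphi(z)=\eta(|z|)P(z).
\]
Since $\eta$ is constant near $0$ and vanishes near $R$, the function $\varphi$ is admissible in \eqref{eq:weak}. With $r=|z|$,
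\[
\Delta_b\varphi=\big(\eta''+\tfrac{n-1}r\eta'\big)P=r^{1-n}\psi'(r)P .
\]
Integration by parts and polar coordinates give
\[
-\int_{B_R^+}t^b\nabla W\cdot\nabla\varphi\,dz=\int_{B_R^+}t^bW\Delta_b\varphi\,dz=\int_0^Rp_W\,\psi'\,dr .
\]
No term arises on $\{t=0\}$. Indeed $|\varphi_t|\le Ct$, so a cut-off between $t=\e$ and $t=2\e$ produces an error of at most $C\int_{B_R^+\cap\{t<2\e\}}t^b|W|\,dz$, which tends to $0$.

The second identity in \eqref{eq:weak} now says that $p_V$ is a.e.\ equal to a constant $a$. The first one becomes
\[
\int_0^Rp_U\,\psi'\,dr=a\int_0^Rr^{n-1}\eta\,dr=-\frac an\int_0^Rr\psi\,dr ,
\]
so that $p_U(r)=a'+\frac{a}{2n}r^2$ for a constant $a'$. It remains to let $P$ run through an orthonormal basis of $\mathcal H_m$.
\end{proof}

\begin{Proposition}\label{p:series}
With the notation of Lemma \ref{l:radial} and $\widetilde Q_{-2}=\widetilde Q_{-1}=0$, let
\[
P_m=H_m+|z|^2\widetilde Q_{m-2}\in\mathcal P_m .
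\]
The series $\sum_m P_m$ and $\sum_m Q_m$ converge uniformly in a neighborhood of $0$ in $\C^{N+1}$. Their sums agree a.e.\ with $U$ and $V$, respectively, in a small half ball $B_\e^+$. If all the $P_m$ vanish, then $U\equiv0$ in $B_R^+$. If all the $Q_m$ vanish, then $V\equiv0$ in $B_R^+$.
\end{Proposition}

\begin{proof}
For a.e.\ $\rho\in(0,R)$, the functions $U(\rho\,\cdot)$ and $V(\rho\,\cdot)$ belong to $L^2(\SF;\theta_{N+1}^b)$ and the identities of Lemma \ref{l:radial} hold at $r=\rho$ for all $m$. For such a $\rho$, since projections do not increase norms,
\[
\|Q_m\|_{\mathbb S}+\|H_m\|_{\mathbb S}+\|P_m\|_{\mathbb S}\le M\rho^{-m}
\]
with $M$ independent of $m$. Summing the projections and regrouping the absolutely convergent series, we obtain
\[
U(r\,\cdot)=\sum_{m\ge0}r^mP_m,\qquad V(r\,\cdot)=\sum_{m\ge0}r^mQ_m\qquad\text{in }L^2(\SF;\theta_{N+1}^b)
\]
for a.e.\ $r<\rho$. Since $\rho$ can be taken arbitrarily close to $R$, the last two assertions follow. By Lemma \ref{l:growth} and homogeneity, $|P_m(\zeta)|+|Q_m(\zeta)|\le ML\,(L|\zeta|/\rho)^m$ for $\zeta\in\C^{N+1}$. Hence both series converge uniformly for $|\zeta|\le\rho/(2L)$, which proves the first two assertions.
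\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:strong}}\label{ss:strong}
We may assume $x_0=0$. Let $w=u^*$ and $g$ be as in Proposition \ref{p:inverted}. The function $w$ is locally integrable, and by hypothesis $w(x)=O(|x|^{2s-N-k})$ as $|x|\to\infty$ for every $k$. Hence $|x|^kw\in L^1(\R^N)$ for every $k\ge0$, and so $\widehat w\in C^\infty(\R^N)$. By (F3), $\widehat g$ is entire. In particular \eqref{eq:key} holds at every point.

Suppose that $\widehat g\not\equiv0$. Then there are a unit vector $\omega\in\R^N$ and an integer $m\ge0$ such that $\widehat g(\tau\omega)=\tau^mh(\tau)$ for $\tau\in\R$, with $h$ smooth and $h(0)\neq0$. By \eqref{eq:key},
\[
\frac{\tau^m}{|\tau|^{2s}}=\frac{\widehat w(\tau\omega)}{h(\tau)}\qquad\text{for small }\tau\ne0,
\]
and the right-hand side is $C^\infty$ across $\tau=0$. All derivatives of $\tau^{m-2s}$ therefore stay bounded as $\tau\to0^+$, so $j:=m-2s$ is a nonnegative integer. The left-hand side then equals $\tau^j$ for $\tau>0$ and $(-1)^{2s}\tau^j$ for $\tau<0$. Its $j$-th derivative is continuous at $0$ only if $2s$ is even, which is excluded.

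Thus $\widehat g\equiv0$. By \eqref{eq:key} we get $w=0$, and so $u=w^*=0$. \qed

\subsection{Proof of Theorem \ref{t:measure}}
After a translation, $u$ vanishes on a subset of positive measure of a ball $B_r'\subset\Omega$. Let $w$ and $g$ be as in Proposition \ref{p:inverted}. By \eqref{eq:key}, (F2) and (F3), $w=K*g$.

Fix $x_1$ with $|x_1|>1/r$. Choose $\chi\in C^\infty_c(\R^N\setminus\{x_1\})$ equal to $1$ near $\overline{B'_{1/r}}$. For $x$ near $x_1$ we have
\[
w(x)=c\,\Big\langle g,\ y\mapsto\chi(y)\Big(\sum_{i=1}^N(x_i-y_i)^2\Big)^{s-N/2}\Big\rangle .
\]
For complex $x$ close to $x_1$, the sum has positive real part, uniformly for $y\in\supp\chi$. So the right-hand side is holomorphic in $x$. Hence $w$ is real analytic in $\{|x|>1/r\}$, and $u=w^*$ is real analytic in $B_r'\setminus\{0\}$.

A real analytic function on a connected open set is either identically zero or nonzero almost everywhere \cite{Mi}. Therefore $u$ vanishes on a nonempty open subset of $B_r'$, and Theorem \ref{t:strong} applies at any point of that subset. \qed

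\subsection{Proof of Theorem \ref{t:asym}}
If $U\equiv0$, then $V\equiv0$ by \eqref{eq:weak}. So $U\not\equiv0$, and by Proposition \ref{p:series} there is a least integer $\delta_1\ge0$ with $P_{\delta_1}\not\equiv0$. The same proposition extends $U$ holomorphically near the origin, and
\[
\lambda^{-\delta_1}U(\lambda\zeta)=P_{\delta_1}(\zeta)+\sum_{m>\delta_1}\lambda^{m-\delta_1}P_m(\zeta)\to P_{\delta_1}(\zeta)\qquad\text{as }\lambda\to0^+,
\]
uniformly on bounded subsets of $\C^{N+1}$. By the Cauchy estimates, all derivatives converge uniformly on $\overline{B_1^+}$. The restriction of $P_{\delta_1}$ to $\SF$ is $\Psi_1=H_{\delta_1}+\widetilde Q_{\delta_1-2}\not\equiv0$. By Lemma \ref{l:basis}, each of the two summands is zero or an eigenfunction of \eqref{eq:eigen}.

If $V\not\equiv0$, the same argument applies to $V=\sum_mQ_m$. We take for $\delta_2$ the least $m$ with $Q_m\not\equiv0$, and $\Psi_2=Q_{\delta_2}$. \qed

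\section{Appendix}\label{s:appendix}

\subsection{Weighted spherical harmonics}
The next lemma is a known variant of the theory of spherical harmonics; compare \cite{DX,STT}.

\begin{Lemma}\label{l:basis}
Every nonzero element of $\mathcal H_m$ is an eigenfunction of \eqref{eq:eigen} with $\mu=m(m+d-2)$. Moreover, $L^2(\SF;\theta_{N+1}^b)$ is the orthogonal sum of the spaces $\mathcal H_m$, $m\ge0$.
\end{Lemma}

\begin{proof}
Let $P\in\mathcal H_m$. The equation in \eqref{eq:eigen} follows from
\[
\Delta_b=\partial_r^2+\tfrac{d-1}r\,\partial_r+r^{-2}\theta_{N+1}^{-b}\dive_{\SF}(\theta_{N+1}^b\nabla_{\SF}\,\cdot\,).
\]
The boundary condition holds because $\nabla_{\SF}P\cdot{\bf e}_{N+1}=P_t-m\theta_{N+1}P=O(\theta_{N+1})$ and $b>-1$. If $Q\in\mathcal H_l$, Green's formula in $B_1^+$ with the weight $t^b$ gives $(m-l)(P,Q)_{\mathbb S}=0$.

Since $\Delta_b$ maps $\mathcal P_m$ into $\mathcal P_{m-2}$, we have $\dim\mathcal H_m\ge\dim\mathcal P_m-\dim\mathcal P_{m-2}$. Hence $\sum_{i\ge0}\dim\mathcal H_{m-2i}\ge\dim\mathcal P_m$, and the mutually orthogonal subspaces $|z|^{2i}\mathcal H_{m-2i}$ of $\mathcal P_m$ span $\mathcal P_m$. Finally, polynomials which are even in $t$ separate the points of $\overline{\SF}$. By the Stone--Weierstrass theorem they are dense in $C(\overline{\SF})$, and so in $L^2(\SF;\theta_{N+1}^b)$.
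\end{proof}

\subsection{Growth of polynomials}

\begin{Lemma}\label{l:growth}
There exists $L=L(N,b)$ such that $|P(\zeta)|\le L^{m+1}\|P\|_{\mathbb S}$ for all $m\ge0$, all $P\in\mathcal P_m$ and all $\zeta\in\C^{N+1}$ with $|\zeta|\le1$.
\end{Lemma}

\begin{proof}
Fix a closed cube $T\subset B_1^+$. The weight $t^b$ has a positive lower bound on $T$, so $\|P\|_{L^2(T)}\le C\|P\|_{\mathbb S}$ by homogeneity, with $C$ independent of $m$.

The Legendre polynomials $\ell_k$ satisfy $\|\ell_k\|^2_{L^2(-1,1)}=\frac2{2k+1}$ and
\[
(k+1)\ell_{k+1}(\sigma)=(2k+1)\sigma\ell_k(\sigma)-k\ell_{k-1}(\sigma),\qquad \ell_0=1,\quad\ell_1(\sigma)=\sigma .
\]
By induction, $|\ell_k(\sigma)|\le(1+2|\sigma|)^k$ for $\sigma\in\C$. Expand $P$ in the orthonormal basis of $L^2(T)$ formed by products of rescaled Legendre polynomials. Only factors of degree at most $m$ occur, so there are at most $(m+1)^{N+1}$ terms. Each coefficient is bounded by $\|P\|_{L^2(T)}$. Each basis element involved is bounded on $\{|\zeta|\le1\}$ by $C_1^{m+1}$, where $C_1$ depends only on $T$. The estimate follows.
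\end{proof}

\end{document}
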